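\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\uno}{\mathbf 1}
\newcommand{\toto}{\longrightarrow}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Abelian extensions of tensor categories]{A short proof of the classification of abelian extensions of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Natale's theorem that every abelian exact sequence of finite tensor categories $\Rep G\to\C\to\D$ comes from a crossed action of a matched pair of groups $(G,\Gamma)$ on $\D$. The monad of the functor $\C\to\D$ has two direct sum decompositions indexed by $G$. One of them is the action of $G$. Comparing it with the other gives the group $\Gamma$, the grading and the matched pair, and the axioms of a crossed action are then the components of the axioms of a bimonad. The proof is valid in any characteristic.
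\end{abstract}

\maketitle

\section{Introduction}

An exact sequence of tensor categories, in the sense of Brugui\`eres and Natale \cite{BN}, is a diagram of tensor functors
\[
\C'\overset{f}\toto\C\overset{F}\toto\D
\]
in which $F$ is dominant and normal, and $f$ identifies $\C'$ with the category of objects that $F$ makes trivial. This paper concerns \emph{abelian} exact sequences. In these, $\C'=\Rep G$ for a finite group $G$, and $Ff$ is the tensor functor that forgets the action of $G$. The base field $k$ is algebraically closed, of arbitrary characteristic.

\medbreak
A general source of such sequences was found by Natale in \cite{N-crossed}. Two groups $G$ and $\Gamma$ form a \emph{matched pair} when one is given a left action $\rhd$ of $\Gamma$ on the set $G$ and a right action $\lhd$ of $G$ on the set $\Gamma$ with
\begin{equation}\label{matched}
s\rhd gh=(s\rhd g)\big((s\lhd g)\rhd h\big),\qquad
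st\lhd g=\big(s\lhd(t\rhd g)\big)(t\lhd g)
\end{equation}
for $s,t\in\Gamma$ and $g,h\in G$. A \emph{$(G,\Gamma)$-crossed action} on $\D$ combines a $\Gamma$-grading with an action of $G$ by linear autoequivalences $\rho^g$, which preserve the tensor product up to a twist: $\rho^g(X\otimes Y)\cong\rho^{s\rhd g}X\otimes\rho^gY$ when $Y$ has degree $s$. If both groups are finite, the equivariant objects form a tensor category $\D^{(G,\Gamma)}$, and there is an abelian exact sequence
\begin{equation}\label{crossed-seq}
\Rep G\toto\D^{(G,\Gamma)}\toto\D.
\end{equation}

Our purpose is to give a short proof of the converse, which Natale established in characteristic zero \cite[Theorem 1.1]{N-ext}.

\begin{theorem}\label{main}
Suppose that $(\E):\ \Rep G\toto\C\toto\D$ is an abelian exact sequence of finite tensor categories, with $G$ a finite group. Then $G$ belongs to a matched pair of finite groups $(G,\Gamma)$, and $\D$ carries a $(G,\Gamma)$-crossed action, for which the sequences $(\E)$ and \eqref{crossed-seq} are equivalent.
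\end{theorem}

Theorem \ref{main} is proved in Section \ref{s-proof}, as follows. By Beck's theorem, $\C$ is the category of modules over a bimonad $T$ on $\D$. The hypothesis on $(\E)$ gives $T\uno=kG$. Each object $TX$ is therefore a $kG$-bicomodule, so that $T$ has two decompositions
\[
T=\bigoplus_{g\in G}\rho^g=\bigoplus_{g\in G}\lambda^g.
\]
The summands $\rho^g$ turn out to be autoequivalences. Hence, if $Y$ is indecomposable, so is $\rho^gY$, and it lies in a single summand $\lambda^{s(g)}Y$. The map $s:G\to G$ is the degree of $Y$. The maps that occur form the group $\Gamma$, and the matched pair is
\[
s\rhd g=s(g),\qquad (s\lhd h)(g)=s(h)^{-1}s(hg).
\]
All structure maps of the crossed action are restrictions of those of $T$. They inherit their coherence from $T$, and the categories of $T$-modules and of equivariant objects coincide, tensor products included.

\medbreak
The only earlier proof that we know is the one in \cite{N-ext}. The result is quoted from there in the survey \cite{N-survey}, and in \cite{MPP}, where it is applied to exact factorizations of fusion categories. That proof shows that the right adjoint of $F$ is exact and realizes $\D$ as the category of modules over a commutative algebra $A$ in the Drinfeld center of $\C$. It then shows that $A\otimes A$ is dyslectic, and uses a theorem of Schauenburg \cite{Sch} to obtain a grading by automorphisms of $A\otimes A$. Finally it constructs a functor $\C\to\D^{(G,\Gamma)}$ and verifies that it is a monoidal equivalence. None of these steps is needed here. Apart from elementary properties of tensor categories, we use only the monoidal form of Beck's theorem, which applies to every tensor functor with a left adjoint. The further results of \cite{N-ext}, on extensions by $\vect_G$ and on weakly group-theoretical categories, take Theorem \ref{main} as an input and are not reconsidered.

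\medbreak
Several of the ideas below come from earlier work. Exact sequences were described by monads in \cite[Section 5]{BN}. It is shown there that a faithful normal right exact Hopf monad has the form $\bigoplus_g\rho^g$, for an action by tensor autoequivalences, if it is cocommutative and its induced Hopf algebra is split semisimple. This is the closest precedent for our argument, and we take from it the idea of splitting $T$ along the elements of $G$. It corresponds to the case $\rho^g=\lambda^g$. In \cite{N-crossed}, the category $\D^{(G,\Gamma)}$ is constructed by assembling a crossed action into a Hopf monad, and our proof reverses that construction. The realization of $\Gamma$ as a group of permutations of $G$ is already present in \cite{N-ext}. What we add is that, without cocommutativity, all the remaining structure can be read off by comparing the two decompositions of $T$.

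\section{Preliminaries on exact sequences and bimonads}\label{s-prel}

Our terminology is that of \cite{EGNO}. In particular, objects of a tensor category have finite length, the unit $\uno$ is simple, the tensor product is exact in each variable, and a tensor product of nonzero objects is nonzero. Associativity and unit constraints are suppressed. Tensor functors are $k$-linear, exact and strong monoidal. They are faithful, and between finite tensor categories they have left adjoints.

\subsection{Abelian exact sequences}\label{ss-abelian}
An object is \emph{trivial} if it is a direct sum of copies of $\uno$. We identify the category of trivial objects with $\vect$, so that a vector $v\in V$ is a morphism $v:\uno\to V$.

A tensor functor $F:\C\to\D$ is \emph{dominant} if each object of $\D$ embeds in some $F(X)$. By duality, this is the same as asking that each object be a quotient of some $F(X)$. It is \emph{normal} if, for each $X$, the largest trivial subobject of $F(X)$ comes from a subobject of $X$. The sequence $\C'\overset{f}\to\C\overset{F}\to\D$ is \emph{exact} if $F$ has both properties and $f$ is an equivalence onto the full subcategory of those $X$ with $F(X)$ trivial. An \emph{equivalence} of exact sequences consists of tensor equivalences between corresponding terms, compatible with the functors up to monoidal isomorphism.

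We regard representations of a finite group $G$ as right modules, through $v\cdot g=g^{-1}v$. Following \cite[Section 1]{N-ext}, an exact sequence $\Rep G\overset{f}\to\C\overset{F}\to\D$ is \emph{abelian} if $Ff$ is monoidally isomorphic to the forgetful functor $\Rep G\to\vect\subseteq\D$. By Tannaka duality these are, up to equivalence, the exact sequences whose induced Hopf algebra is $k^G$.

\subsection{The bimonad of a tensor functor}\label{ss-bimonad}
Let $(T,\mu,\eta)$ be a monad on $\D$. A \emph{$T$-module} is an object $M$ with a morphism $r:TM\to M$ such that $r\,T(r)=r\mu_M$ and $r\eta_M=\id$. We write $\D^T$ for the category of $T$-modules and $\Hom_T$ for its morphisms, which we call $T$-linear. The module $(TX,\mu_X)$ is free on $X$, in the sense that composition with $\eta_X$ is a bijection $\Hom_T(TX,M)\to\Hom_\D(X,M)$.

The monad is a \emph{bimonad} \cite{Moe,BV} when it is equipped with natural morphisms $T_2(X,Y):T(X\otimes Y)\to TX\otimes TY$ and a morphism $T_0:T\uno\to\uno$ such that
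\begin{gather}
(T_2(X,Y)\otimes\id)\,T_2(X\otimes Y,Z)=(\id\otimes T_2(Y,Z))\,T_2(X,Y\otimes Z),\tag{A}\\
(\id\otimes T_0)\,T_2(X,\uno)=\id,\qquad (T_0\otimes\id)\,T_2(\uno,Y)=\id,\tag{B}\\
T_2(X,Y)\,\mu_{X\otimes Y}=(\mu_X\otimes\mu_Y)\,T_2(TX,TY)\,T(T_2(X,Y)),\tag{C}\\
T_0\,\mu_\uno=T_0\,T(T_0),\tag{D}\\
T_2(X,Y)\,\eta_{X\otimes Y}=\eta_X\otimes\eta_Y,\qquad T_0\,\eta_\uno=\id.\tag{E}
\end{gather}
In that case $\D^T$ is monoidal, with unit $(\uno,T_0)$ and product
\begin{equation}\label{tensor-T}
(M,r)\otimes(N,r')=\big(M\otimes N,\ (r\otimes r')\,T_2(M,N)\big).
\end{equation}
Axioms (C) and (D) say that $T_2(X,Y)$ and $T_0$ are $T$-linear.

\medbreak
We use the following form of Beck's theorem; see \cite[VI.7]{ML}, \cite{BV} and the summary in \cite[Section 2]{BN}. \emph{If a tensor functor $F:\C\to\D$ has a left adjoint $L$, then $T=FL$ is a $k$-linear right exact bimonad on $\D$, and there is a tensor equivalence $\C\to\D^T$ whose composite with the forgetful functor $\D^T\to\D$ is the tensor functor $F$.}

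The next lemma is standard; for part (i), see \cite{BLV}. We include the proof.

\begin{lemma}\label{standard}
Let $T$ be the bimonad of a dominant tensor functor $F:\C\to\D$ with a left adjoint.
\begin{enumerate}
\item[(i)] For every $T$-module $(M,r)$ and every $Y\in\D$, the morphism
\[
\Phi=(r\otimes\id)\,T_2(M,Y):T(M\otimes Y)\toto M\otimes TY
\]
is invertible.
\item[(ii)] A natural transformation between right exact endofunctors of $\D$ is invertible as soon as it is invertible at every object underlying a $T$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The category $\D^T\simeq\C$ is rigid, and the forgetful functor preserves duals. So for each module $N$ there are bijections
\begin{align*}
\Hom_T(M\otimes TY,N)&\cong\Hom_T(TY,{}^*M\otimes N)\\
&\cong\Hom_\D(Y,{}^*M\otimes N)\cong\Hom_\D(M\otimes Y,N),
\end{align*}
whose composite is composition with $\id_M\otimes\eta_Y$. Thus $M\otimes TY$ is free on $M\otimes Y$, as is $T(M\otimes Y)$. The morphism $\Phi$ is $T$-linear, and $\Phi\,\eta_{M\otimes Y}=\id_M\otimes\eta_Y$ by (E). It is therefore the canonical isomorphism between these two free modules.

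(ii) By dominance, each $X\in\D$ has a presentation $M'\to M\to X\to0$ in $\D$, where $M$ and $M'$ underlie modules. Apply both functors and compare cokernels.
\end{proof}

\section{Crossed actions of matched pairs}\label{s-crossed}

This section contains only definitions, taken from \cite{N-crossed} and \cite[Section 4]{N-ext}.

A \emph{right action} of $G$ on $\D$ is a family of $k$-linear autoequivalences $\rho^g$, with natural isomorphisms $\rho_2^{g,h}:\rho^g\rho^h\to\rho^{hg}$ and $\rho_0:\id_\D\to\rho^e$ that are associative and unital:
\begin{equation}\label{action}
\begin{gathered}
(\rho_2^{hg,l})_X\,(\rho_2^{g,h})_{\rho^lX}=(\rho_2^{g,lh})_X\,\rho^g\big((\rho_2^{h,l})_X\big),\\
(\rho_2^{g,e})_X\,\rho^g\big((\rho_0)_X\big)=\id=(\rho_2^{e,g})_X\,(\rho_0)_{\rho^gX}.
\end{gathered}
\end{equation}
An \emph{equivariant object} is an object $M$ with isomorphisms $r^g:\rho^gM\to M$ satisfying
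\begin{equation}\label{equivariant}
r^g\,\rho^g(r^h)=r^{hg}\,(\rho_2^{g,h})_M,\qquad r^e\,(\rho_0)_M=\id.
\end{equation}
Morphisms of equivariant objects are the morphisms of $\D$ that commute with all the $r^g$.

\medbreak
Let $(G,\Gamma)$ be a matched pair of finite groups. A \emph{$(G,\Gamma)$-crossed action} on $\D$ is given by a grading $\D=\bigoplus_{s\in\Gamma}\D_s$ with $\D_s\otimes\D_t\subseteq\D_{st}$, a right action of $G$ with $\rho^g(\D_s)=\D_{s\lhd g}$, and isomorphisms
\[
\gamma^g_{X,Y}:\rho^g(X\otimes Y)\to\rho^{s\rhd g}X\otimes\rho^gY,\qquad
\gamma_0^g:\rho^g\uno\to\uno,
\]
the first being natural in $X\in\D$ and $Y\in\D_s$. For $X\in\D$, $Y\in\D_s$ and $Z\in\D_t$ one requires
\begin{gather}
(\gamma^{t\rhd g}_{X,Y}\otimes\id)\,\gamma^g_{X\otimes Y,Z}=(\id\otimes\gamma^g_{Y,Z})\,\gamma^g_{X,Y\otimes Z},\tag{a}\\
(\id\otimes\gamma_0^g)\,\gamma^g_{X,\uno}=\id,\qquad(\gamma_0^{s\rhd g}\otimes\id)\,\gamma^g_{\uno,Y}=\id,\tag{b}\\
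\gamma^{hg}_{X,Y}\,\rho_2^{g,h}=\big(\rho_2^{(s\lhd h)\rhd g,\,s\rhd h}\otimes\rho_2^{g,h}\big)\,\gamma^g_{\rho^{s\rhd h}X,\,\rho^hY}\;\rho^g(\gamma^h_{X,Y}),\tag{c}\\
\gamma_0^{hg}\,(\rho_2^{g,h})_\uno=\gamma_0^g\,\rho^g(\gamma_0^h),\tag{d}\\
\gamma^e_{X,Y}\,(\rho_0)_{X\otimes Y}=(\rho_0)_X\otimes(\rho_0)_Y,\qquad\gamma_0^e\,(\rho_0)_\uno=\id.\tag{e}
\end{gather}
(The superscript $s\rhd g$ in (b) is dictated by the target of $\gamma^g_{\uno,Y}$; it is printed as $g$ in \cite{N-ext}.)

\medbreak
The category $\D^{(G,\Gamma)}$ is the category of equivariant objects. Its unit is $(\uno,(\gamma_0^g)_g)$. The product of $(M,r)$ and $(N,r')$, where $N=\bigoplus_sN_s$ with $N_s\in\D_s$, is $M\otimes N$ with the structure morphisms given on the summand $\rho^g(M\otimes N_s)$ by
\begin{equation}\label{tensor-crossed}
\big(r^{s\rhd g}\otimes {r'}^g|_{\rho^gN_s}\big)\,\gamma^g_{M,N_s}.
\end{equation}
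The second functor in \eqref{crossed-seq} forgets the equivariant structure. The first sends $V\in\Rep G$ to the trivial object $V$, with the structure determined by
\begin{equation}\label{embedding}
r^g\,\rho^g(v)=(v\cdot g)\,\gamma_0^g,\qquad v\in V.
\end{equation}

\section{The bimonad of an abelian extension $\Rep G\toto\C\toto\D$}\label{s-proof}

Let $(\E)$ be as in Theorem \ref{main}, and let $T$ be the bimonad of $F$. By Subsection \ref{ss-bimonad} we may assume that $\C=\D^T$ and that $F$ is the forgetful functor. Since $(\E)$ is abelian, we may also identify $\Rep G$ with the full subcategory of $T$-modules that are trivial in $\D$. This identification preserves underlying vector spaces, tensor products and the unit.

\subsection{Two decompositions of $T$}\label{ss-two}
Let $kG$ be the right regular representation. Denote by $u_g:\uno\to kG$ the vector $g$, and by $\delta_g:kG\to\uno$ the corresponding coordinate.

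\begin{lemma}\label{T1}
The free module $T\uno$ can be identified with $kG$ so that
\begin{equation}\label{on-unit}
\eta_\uno=u_e,\qquad T_2(\uno,\uno)\,u_g=u_g\otimes u_g,\qquad T_0\,u_g=\id,\qquad r\,T(v)\,u_g=v\cdot g
\end{equation}
for all $g\in G$, all $V\in\Rep G$ with $T$-action $r$, and all $v\in V$.
\end{lemma}

\begin{proof}
Let $M$ be a $T$-module and $M_0$ its largest trivial subobject in $\D$. By normality $M_0$ is a submodule, so it belongs to $\Rep G$. Every morphism from a trivial object to $M$ factors through $M_0$. Hence composition with $u_e$ is a bijection
\[
\Hom_T(kG,M)=\Hom_G(kG,M_0)\cong\Hom_\D(\uno,M_0)=\Hom_\D(\uno,M).
\]
Thus $kG$ is free on $\uno$, and we may take $T\uno=kG$ and $\eta_\uno=u_e$. The morphisms $T_2(\uno,\uno)$, $T_0$ and $r\,T(v)$ are $T$-linear, that is, $G$-linear. They send $e$ to $e\otimes e$, $1$ and $v$ respectively, by (E) and the unit axiom for $r$. So they send $g$ to $g\otimes g$, $1$ and $v\cdot g$.
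\end{proof}

Define natural endomorphisms $p_g$ and $q_g$ of $TX$ by
\[
p_g=(\id\otimes\delta_g)\,T_2(X,\uno),\qquad q_g=(\delta_g\otimes\id)\,T_2(\uno,X).
\]
In (A), set the third, the second or the first object equal to $\uno$, and apply $\delta_g$ to that factor. This gives, for $T_2=T_2(X,Y)$,
\begin{align}
T_2\,p_g&=(\id\otimes p_g)\,T_2,\label{right}\\
(p_g\otimes\id)\,T_2&=(\id\otimes q_g)\,T_2,\label{middle}\\
T_2\,q_g&=(q_g\otimes\id)\,T_2.\label{left}
\end{align}

By \eqref{on-unit}, we have $p_g=q_g=u_g\delta_g$ on $T\uno$, and $\sum_g\delta_g=T_0$. The latter and (B) give $\sum_gp_g=\id=\sum_gq_g$. Taking $Y=\uno$ in \eqref{right} and applying $\id\otimes\delta_h$ shows that the $p_g$ are orthogonal idempotents, and symmetrically so are the $q_g$. The same operation on \eqref{left} gives $p_hq_g=q_gp_h$.

Let $\rho^g$ and $\lambda^g$ be the images of $p_g$ and $q_g$. Then
\[
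T=\bigoplus_{g\in G}\rho^g=\bigoplus_{g\in G}\lambda^g,
\]
and every $q_h$ preserves every $\rho^g$. As direct summands of $T$, these functors are $k$-linear and right exact. Likewise $T^2$ is the direct sum of the functors $\rho^g\rho^h$, the projections being $p_g\,T(p_h)$, and similarly for $\lambda^g\lambda^h$.

\begin{lemma}\label{graded}
The unit $\eta$ takes values in $\rho^e$. The multiplication $\mu$ maps $\rho^g\rho^h$ into $\rho^{hg}$, and $\lambda^g\lambda^h$ into $\lambda^{hg}$.
\end{lemma}

\begin{proof}
By (E), $p_e\eta_X=\eta_X\otimes\delta_eu_e=\eta_X$. The last formula in \eqref{on-unit}, for $V=kG$, reads $\mu_\uno T(u_h)u_g=u_{hg}$. Since $\sum_{g,h}T(u_h)u_g\delta_gT(\delta_h)=\id$, it follows that $\delta_l\mu_\uno=\sum_{hg=l}\delta_gT(\delta_h)$ for $l\in G$. Using (C) and then the naturality of $T_2$, we get
\[
p_l\,\mu_X=(\mu_X\otimes\delta_l\mu_\uno)\,T_2(TX,T\uno)\,T(T_2(X,\uno))=\sum_{hg=l}\mu_X\,p_g\,T(p_h).
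\]
Thus $p_{hg}\,\mu=\mu$ on $\rho^g\rho^h$. The same computation with the tensor factors interchanged gives $q_l\,\mu_X=\sum_{hg=l}\mu_X\,q_g\,T(q_h)$, and hence the claim for $\lambda^g\lambda^h$.
\end{proof}

\subsection{$G$-action on $\D$}\label{ss-action}
By restricting $\mu$, $\eta$, $T_0$ and the action $r$ of a module $M$, we obtain morphisms
\[
\rho_2^{g,h}:\rho^g\rho^h\to\rho^{hg},\qquad\rho_0:\id_\D\to\rho^e,\qquad\gamma_0^g:\rho^g\uno\to\uno,\qquad r^g:\rho^gM\to M.
\]
The morphism $\gamma_0^g$ is invertible, because $\rho^g\uno$ is the image of $u_g$ and $T_0u_g=\id$. Written summand by summand, the monad axioms are the equations \eqref{action}, and the module axioms are the equations \eqref{equivariant}.

\begin{proposition}\label{p-action}
The morphisms $r^g$, $\rho_2^{g,h}$ and $\rho_0$ are invertible. Consequently the $\rho^g$ are autoequivalences and form a right action of $G$ on $\D$.
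\end{proposition}

\begin{proof}
Let $(M,r)$ be a module and $Y\in\D$. By \eqref{right}, the isomorphism $\Phi$ of Lemma \ref{standard}(i) satisfies $\Phi\,p_g=(\id\otimes p_g)\Phi$. So it restricts to isomorphisms
\begin{equation}\label{Phi}
\Phi^g:\rho^g(M\otimes Y)\toto M\otimes\rho^gY.
\end{equation}
For $Y=\uno$, axiom (B) gives $r^g=(\id\otimes\gamma_0^g)\Phi^g$, which is invertible. Now \eqref{equivariant} shows that $\rho_2^{g,h}$ and $\rho_0$ are invertible at $M$. They are then invertible everywhere, by Lemma \ref{standard}(ii). In particular $\rho^{g^{-1}}$ is quasi-inverse to $\rho^g$.
\end{proof}

\subsection{Grading on $\D$}\label{ss-grading}
For an arbitrary map of sets $s:G\to G$, consider the full subcategory
\[
\D_s=\{Y\in\D:\ \rho^gY\subseteq\lambda^{s(g)}Y\ \text{ for all } g\in G\}.
\]
It is closed under isomorphisms, direct sums and direct summands, and $\uno\in\D_{\id}$. We write $st$ for the composite $s\circ t$.

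\begin{lemma}\label{decomposition}
We have $\D=\bigoplus_s\D_s$.
\end{lemma}

\begin{proof}
Let $Y$ be indecomposable. Then $\rho^gY$ is indecomposable by Proposition \ref{p-action}. The $q_h$ restrict to orthogonal idempotents of $\rho^gY$ whose sum is the identity, so exactly one of them, say $q_{s(g)}$, is the identity. Hence $Y\in\D_s$. As objects have finite length, each object is a direct sum of objects of the categories $\D_s$.

Now let $\alpha:Y\to Z$ with $Y\in\D_s$, $Z\in\D_t$ and $s(g)\neq t(g)$ for some $g$. The image of $\rho^g(\alpha)$ lies in $\lambda^{s(g)}Z\cap\lambda^{t(g)}Z=0$. Since $\rho^g$ is faithful, $\alpha=0$.
\end{proof}

\begin{proposition}\label{p-gamma}
For $X\in\D$ and $Y\in\D_t$, the morphism $T_2(X,Y)$ restricts to natural isomorphisms
\[
\gamma^g_{X,Y}:\rho^g(X\otimes Y)\toto\rho^{t(g)}X\otimes\rho^gY.
\]
Moreover, $\D_s\otimes\D_t\subseteq\D_{st}$.
\end{proposition}

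\begin{proof}
On $TY$ we have $p_g=p_gq_{t(g)}$. By \eqref{right} and \eqref{middle},
\[
T_2\,p_g=(\id\otimes p_gq_{t(g)})\,T_2=(p_{t(g)}\otimes p_g)\,T_2,
\]
so the restriction $\gamma^g_{X,Y}$ has the stated target. If $(M,r)$ is a module, then $(r^{t(g)}\otimes\id)\,\gamma^g_{M,Y}$ is the isomorphism \eqref{Phi}, so $\gamma^g_{M,Y}$ is invertible. By Lemma \ref{standard}(ii), $\gamma^g_{X,Y}$ is invertible for all $X$.

Suppose that $X\in\D_s$, and put $h=s(t(g))$. By \eqref{left}, on $\rho^g(X\otimes Y)$ we have
\[
\gamma^g_{X,Y}\,q_h=(q_h\otimes\id)\,\gamma^g_{X,Y}=\gamma^g_{X,Y}.
\]
So $q_h$ is the identity on $\rho^g(X\otimes Y)$. As $g$ is arbitrary, $X\otimes Y\in\D_{st}$.
\end{proof}

\subsection{The group $\Gamma$ and the permutation actions}\label{ss-matched}
Let $\Gamma$ be the finite set of maps $s:G\to G$ with $\D_s\neq0$. For $s\in\Gamma$ and $g,h\in G$, put
\begin{equation}\label{actions}
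s\rhd g=s(g),\qquad(s\lhd h)(g)=s(h)^{-1}s(hg).
\end{equation}

\begin{proposition}\label{p-matched}
The set $\Gamma$ is a group under composition, the formulas \eqref{actions} make $(G,\Gamma)$ a matched pair, and $\rho^h(\D_s)=\D_{s\lhd h}$.
\end{proposition}

\begin{proof}
The set $\Gamma$ contains the identity, and it is closed under composition by Proposition \ref{p-gamma}. Let $s\in\Gamma$, and let $Y\in\D_s$ be indecomposable. Then $Y^*$ is indecomposable, so it lies in $\D_{s'}$ for some $s'\in\Gamma$. The evaluation $Y^*\otimes Y\to\uno$ is nonzero, which forces $s's=\id$. Hence $\Gamma$ is a group of permutations of $G$, and $\rhd$ is a left action.

The object $\rho^hY$ is also indecomposable, so it lies in $\D_t$ for some $t\in\Gamma$. Inside $T^2Y$ we have
\[
\rho^g\rho^hY\subseteq\lambda^{t(g)}\rho^hY\subseteq\lambda^{t(g)}\lambda^{s(h)}Y.
\]
Apply $\mu_Y$. By Lemma \ref{graded} and Proposition \ref{p-action} we obtain $0\neq\rho^{hg}Y\subseteq\lambda^{s(h)t(g)}Y$. Therefore $s(hg)=s(h)t(g)$ for all $g$, that is, $t=s\lhd h$. This proves that $s\lhd h\in\Gamma$ and $\rho^h(\D_s)\subseteq\D_{s\lhd h}$.

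Since $\rho^g\rho^h\cong\rho^{hg}$ and $\rho^e\cong\id_\D$, it follows that $\lhd$ is a right action and that $\rho^h$ maps $\D_s$ essentially onto $\D_{s\lhd h}$. The first relation in \eqref{matched} restates \eqref{actions}. The second follows by comparing degrees in $\rho^g(X\otimes Y)\cong\rho^{t\rhd g}X\otimes\rho^gY$, for arbitrary $s,t\in\Gamma$ and nonzero $X\in\D_s$, $Y\in\D_t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss-end}
Lemma \ref{decomposition} and Propositions \ref{p-action}, \ref{p-gamma} and \ref{p-matched} provide a matched pair of finite groups $(G,\Gamma)$ and all the data of a crossed action on $\D$. The isomorphisms $\rho_2$, $\rho_0$, $\gamma$, $\gamma_0$ are the restrictions of $\mu$, $\eta$, $T_2$, $T_0$ to direct summands. By naturality, conditions (a)--(e) are therefore the restrictions of the bimonad axioms (A)--(E). Explicitly, one restricts (A) to $\rho^g(X\otimes Y\otimes Z)$, (B) to $\rho^gX$ and $\rho^gY$, (C) to $\rho^g\rho^h(X\otimes Y)$, and (D) to $\rho^g\rho^h\uno$, while (E) is (e) because $\eta$ takes values in $\rho^e$. So we have a $(G,\Gamma)$-crossed action.

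A morphism $r:TM\to M$ is the same as a family of morphisms $r^g:\rho^gM\to M$. It is a $T$-action exactly when \eqref{equivariant} holds, and the $r^g$ are then invertible by Proposition \ref{p-action}. A morphism between modules is $T$-linear exactly when it commutes with all the $r^g$. Hence
\[
\D^T\toto\D^{(G,\Gamma)},\qquad(M,r)\longmapsto\big(M,(r^g)_{g\in G}\big),
\]
is an isomorphism of $k$-linear categories. It is strict monoidal, since $T_0$ has components $\gamma_0^g$ and the action in \eqref{tensor-T} restricts to \eqref{tensor-crossed} on $\rho^g(M\otimes N_s)$. It commutes with the forgetful functors to $\D$. It also commutes with the embeddings of $\Rep G$, because the last formula in \eqref{on-unit} is \eqref{embedding}. Thus $(\E)$ is equivalent to \eqref{crossed-seq}, by an equivalence that is the identity on $\Rep G$ and on $\D$. \qed

\begin{remark}
The grading obtained above is faithful. The relation $s\lhd e=s$ says that $s(e)=e$, so $\Gamma$ is a group of permutations of $G\setminus\{e\}$. It is trivial precisely when $\rho^g=\lambda^g$ for all $g$. In that case (a)--(e) say that $G$ acts by tensor autoequivalences, and $\C$ is the usual equivariantization, as in \cite[Section 5]{BN}.
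\end{remark}

\begin{remark}
The finiteness of $\C$ and $\D$ served only to provide a left adjoint of $F$. By \cite[Proposition 3.15]{BN}, the functor $F$ in an exact sequence has adjoints if and only if the induced Hopf algebra is finite dimensional, which is the case for $k^G$. Theorem \ref{main} therefore holds also for tensor categories $\C$ and $\D$ that are not finite.
\end{remark}

\end{document}
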